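\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{subtheorem}{Theorem}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}[subtheorem]{Claim}

\newcommand{\outn}{\Gamma^+}
\newcommand{\inn}{\Gamma^-}

\begin{document}

\title{Counting sinks in triangle-free digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Caccetta--H\"aggkvist Conjecture predicts that minimum outdegree $n/3$ forces a triangle in an $n$-vertex digraph. Razborov confirmed this for digraphs that avoid three particular induced subdigraphs on four vertices. We prove that it is enough to avoid a single one: a transitive triangle with a pendant edge at its middle vertex, where either direction of that edge may be chosen. Under the same assumption, minimum outdegree $n/4$ forces a cycle of length at most four. Both bounds are sharp, and all digraphs conjectured to be extremal satisfy the assumption. The proof rests on a duality between weighted outdegrees and weighted indegrees.
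\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1978, Caccetta and H\"aggkvist~\cite{CH} proposed the following relation between the outdegrees of a digraph and the length of its shortest cycle (our terminology is explained in Section~\ref{sec:notation}).

\begin{conjecture}\label{conj:CH}
If each vertex of an $n$-vertex digraph has outdegree at least $r\ge 1$, then some cycle of the digraph has length at most $\lceil n/r\rceil$.
\end{conjecture}

The bound is attained by powers of cycles and by many digraphs built from them by repeated substitution, see~\cite{Bondy,Razb}. An exact argument has to be tight for all of these at once. Sullivan~\cite{Sullivan} collects partial results and related problems.

Most attention has gone to the case $r=n/3$, in which a triangle is sought. Razborov~\cite{Razb} settled this case for a hereditary class that contains all the conjectured extremal digraphs. The class is defined by three forbidden induced subdigraphs on four vertices: the \emph{out-pendant}, the \emph{in-pendant} and the \emph{twisted circle}. Our main result shows that either pendant alone suffices, and it also covers the next case of the conjecture.

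\begin{theorem}\label{thm:main}
Let $k\in\{3,4\}$, and let $D$ be an $n$-vertex digraph that has no induced out-pendant or has no induced in-pendant. If the minimum outdegree of $D$ is greater than $(n-1)/k$, then $D$ contains a cycle of length at most $k$.
\end{theorem}

The value $(n-1)/k$ cannot be lowered. We stress that Theorem~\ref{thm:main} does not resolve the triangle case of Conjecture~\ref{conj:CH}, and that it does not improve the bounds known for arbitrary digraphs. For triangles, these were obtained by Caccetta and H\"aggkvist~\cite{CH} ($0.3820n$), Bondy~\cite{Bondy} ($0.3798n$), Shen~\cite{Shen} ($0.3543n$), Hamburger, Haxell and Kostochka~\cite{HHK} ($0.3532n$), and Hladk\'y, Kr\'al' and Norin~\cite{HKN} ($0.3465n$). The last paper also reports a computation of de Joannis de Verclos, Sereni and Volec that gives $0.3388n$. For cycles of length at most four, Liang and Xu~\cite{LX} obtained $0.28866n$.

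Apart from Razborov's class, the exact bound $n/3$ is known for vertex-transitive digraphs~\cite{Hamidoune}, for digraphs with independence number two~\cite{Lich}, and for digraphs with no transitive tournament on five vertices~\cite{Grzesik}. The recent proof of Seymour's Second Neighborhood Conjecture~\cite{OpenAI} (see also~\cite{BCCT}) gives it when the indegrees are at least $n/3$ as well. We use none of these results.

Our proof works with vertex weights and has three ingredients. First, a minimal weighted counterexample remains a counterexample, with different weights, when all its edges are reversed. This allows us to contract any set of vertices that share their outneighbors outside the set, whatever their inneighbors are. Second, in the absence of out-pendants, an outneighborhood without a sink gives rise to such a set. Third, if every outneighborhood has a sink, then counting pairs of vertices gives the exact bound. The first and the third step need no forbidden subdigraph.

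Some of the ideas involved are not new. Passing to dual vertex weights is familiar from the work on second neighborhoods~\cite{Fisher,Seacrest}. Applying the conjecture inductively inside an outneighborhood goes back to~\cite{CH,Shen}. The edge from a vertex to a sink of its outneighborhood is a special case of a critical edge in the sense of~\cite{Razb}. Razborov sums along a cycle of critical edges. We sum over all vertices instead, and we group together those that choose the same sink.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:structure} describes minimal counterexamples, states the key Theorem~\ref{thm:sink}, and deduces Theorem~\ref{thm:main} from it. Theorem~\ref{thm:sink} is proven in Section~\ref{sec:proof}, and two further consequences are given in Section~\ref{sec:remarks}.

\section{Notation}\label{sec:notation}

We follow the conventions of~\cite{HKN}. A \emph{digraph} is finite and non-empty, and any two of its vertices are joined by at most one edge. Loops are not allowed. Two vertices joined by an edge, in either direction, are \emph{adjacent}. Paths and cycles are always directed, and a \emph{triangle} is a cycle of length three. A digraph is \emph{$k$-free} if none of its cycles has length at most $k$. The \emph{reverse} of a digraph is obtained by changing the direction of every edge.

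The sets of outneighbors and inneighbors of a vertex $v$ are denoted by $\outn(v)$ and $\inn(v)$. For $U\subseteq V(D)$, we write $D[U]$ for the subdigraph induced by $U$ and $D\setminus U$ for the one induced by the complement of $U$. A \emph{sink} of $U$ is a vertex of $U$ with no outneighbor in $U$. A strong component of a digraph is \emph{terminal} if no edge leaves it.

A set $U\subseteq V(D)$ is \emph{outhomogeneous} if $\outn(u)\setminus U$ is the same for all $u\in U$, and it is \emph{inhomogeneous} if $\inn(u)\setminus U$ is the same for all $u\in U$. (The prefixes refer to the direction of the edges.) A set with both properties is \emph{homogeneous}. We call $U$ \emph{non-trivial} if $2\le |U|<|V(D)|$. To \emph{substitute} a digraph $D'$ for a vertex $v$ of $D$ means to replace $v$ by a copy of $D'$, each vertex of which is joined to the rest of $D$ in the same way as $v$.

\subsection{Pendants}

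The three digraphs from Razborov's theorem have vertex set $\{a,b,c,d\}$. Their edge sets are listed below, together with their names in~\cite{HKN}.

\begin{center}
\begin{tabular}{lll}
out-pendant & $\{ab,ac,bc,bd\}$ & $H_{19}$\\
in-pendant & $\{ab,ac,bc,db\}$ & $H_{14}$\\
twisted circle & $\{ab,bc,cd,ad\}$ & $H_{23}$
\end{tabular}
\end{center}

Each pendant is isomorphic to the reverse of the other. We will use the absence of out-pendants in the following form.

\begin{obs}\label{obs:rule}
Let $D$ be a triangle-free digraph with no induced out-pendant. If $ab$, $ac$, $bc$ and $bd$ are edges of $D$ and $ad$ is not, then $c$ and $d$ are adjacent.
\end{obs}

Indeed, the four vertices are distinct, and $da$ is not an edge because it would complete a triangle.

Consider the digraph on $\mathbb Z_{kh+1}$ in which $\outn(i)=\{i+1,\ldots,i+h\}$. It is $k$-free and its outdegree is $(n-1)/k$, where $n=kh+1$. All its out- and inneighborhoods induce tournaments, so it contains neither pendant as an induced subdigraph. Hence Theorem~\ref{thm:main} is sharp. A pendant has no non-trivial homogeneous set, so substitution cannot create an induced copy of it. Consequently, all digraphs built from these examples by repeated substitution satisfy the assumption of Theorem~\ref{thm:main}. For the same reason, one may substitute arbitrary bipartite digraphs, twisted circles, and the pendant that is not forbidden.

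\subsection{Weights}

From now on, an integer $k\ge 3$ is fixed. A \emph{weighting} of a digraph $D$ is a function $w:V(D)\to[0,\infty)$, and $w(U)$ stands for $\sum_{u\in U}w(u)$. The \emph{weighted outdegree} of a vertex $v$ is
$$\deg^+_w(v)=w(\outn(v))+\frac{w(v)}{k}\;.$$
The second term is what $v$ would gain if a large extremal digraph were substituted for it. A weighting $w$ is \emph{heavy} if
$$\deg^+_w(v)>\frac{w(V(D))}{k}\qquad\text{for every } v\in V(D)\;.$$
In particular, the weighting that is identically one is heavy exactly when the minimum outdegree of $D$ exceeds $(|V(D)|-1)/k$.

A $k$-free digraph is \emph{critical} if it has a heavy weighting but none of its proper induced subdigraphs has one. Every $k$-free digraph with a heavy weighting has a critical induced subdigraph. The next statement merely rephrases the minimality.

\begin{obs}\label{obs:induction}
Let $w$ be a weighting of a critical digraph $D$, and let $U$ be a non-empty proper subset of $V(D)$. Then some vertex $u\in U$ satisfies
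$$w(\outn(u)\cap U)+\frac{w(u)}{k}\le\frac{w(U)}{k}\;.$$
\end{obs}

\section{Structure of critical digraphs}\label{sec:structure}

We begin with two lemmas that hold for all critical digraphs. The first one is the duality mentioned in the introduction. The argument is a standard one about matrices, and we include it for completeness.

\begin{lemma}\label{lem:duality}
Let $D$ be a critical digraph.
\begin{enumerate}
\item[a)] There is a weighting $w$ of $D$ with $w(V(D))=1$ and a number $c_0>1/k$ such that $\deg^+_w(v)=c_0$ for every vertex $v$.
\item[b)] The reverse of $D$ is critical.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the matrix indexed by $V(D)$ in which $M_{uv}$ equals $1-1/k$ if $uv$ is an edge, equals $0$ if $u=v$, and equals $-1/k$ otherwise. Then
$$(Mw)_v=\deg^+_w(v)-w(V(D))/k\;,$$
so a weighting $w$ is heavy exactly when all entries of $Mw$ are positive. Induced subdigraphs of $D$ correspond to principal submatrices of $M$, and the reverse of $D$ corresponds to $M^\top$.

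We claim that every real vector $x$ with $Mx\ge 0$ is non-negative. Suppose that such a vector has a negative entry. Take a heavy weighting $w_0$, and let $\lambda\ge 0$ be the largest number such that $w_1=w_0+\lambda x$ is non-negative. Then $w_1$ has a zero entry. All entries of $Mw_1$ are positive, and in particular $w_1\neq 0$. Hence $w_1$ is a heavy weighting of the proper subdigraph induced by its support, which is a contradiction.

If $Mx=0$, the claim applies to both $x$ and $-x$, so $x=0$. Thus $M$ is invertible. Applied to the columns of $M^{-1}$, the claim shows that $M^{-1}$ has no negative entry. Let $\mathbf 1$ be the all-one vector. Then $M^{-1}\mathbf 1$ is a heavy weighting of $D$ in which all weighted outdegrees are equal, and scaling it gives~a).

Similarly, $(M^\top)^{-1}\mathbf 1$ is a heavy weighting of the reverse of $D$. So far we have shown that the reverse of any critical digraph has a heavy weighting. Suppose that the reverse of $D$ is not critical. Then it has a proper induced subdigraph $D'$ that is critical. The reverse of $D'$ is a proper induced subdigraph of $D$ with a heavy weighting, which is impossible. This proves~b).
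\end{proof}

\begin{lemma}\label{lem:homogeneous}
A critical digraph has no non-trivial inhomogeneous set and no non-trivial outhomogeneous set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:duality}~b), it is enough to treat inhomogeneous sets. Suppose that $U$ is a non-trivial inhomogeneous set in a critical digraph $D$. Let $w$ be a heavy weighting, and let $u\in U$ be the vertex given by Observation~\ref{obs:induction}. Delete all vertices of $U$ except $u$, and let $w'$ be the weighting of the remaining digraph that has $w'(u)=w(U)$ and agrees with $w$ elsewhere.

The total weight has not changed. Neither has the weighted outdegree of a vertex outside $U$, because its outneighborhood in $D$ contains all of $U$ or none of it. Finally,
$$\deg^+_{w'}(u)=w(\outn(u)\setminus U)+\frac{w(U)}{k}\ge\deg^+_w(u)\;.$$
Hence $w'$ is a heavy weighting of a proper induced subdigraph of $D$, a contradiction.
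\end{proof}

\subsection{Outneighborhoods without sinks}

The following lemma is the only place where a forbidden subdigraph is used.

\begin{lemma}\label{lem:closure}
Let $D$ be a triangle-free digraph with no induced out-pendant. If $D$ has a vertex $v$ such that $\outn(v)$ is non-empty and has no sink, then $D$ has a non-trivial outhomogeneous set.
\end{lemma}

\begin{proof}
Let $W$ be the vertex set of a terminal strong component of $D[\outn(v)]$. Since $\outn(v)$ has no sink, $|W|\ge 2$. Let
$$O=\bigcap_{x\in W}\outn(x)\;,$$
and note that $O\cap W=\emptyset$. Let $U$ be the set of vertices that can be reached from $W$ in $D\setminus O$, including the vertices of $W$ themselves. For $u\in U$, let $\ell(u)$ be the distance from $W$ to $u$ in $D\setminus O$. We will show that $U$ is the required set.

\begin{claim}\label{cl:path}
For every $u\in U\setminus W$, there are a vertex $c\in W$ and a path $x_0x_1\ldots x_j$ in $D[U]$ with $x_j=u$ such that $\ell(x_i)=i$ and $x_i\in\inn(c)$ for all $i=0,\ldots,j$.
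\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:path}]
We use induction on $j=\ell(u)$. Let $j=1$. Since $u\notin O$, the set $\inn(u)\cap W$ is a non-empty proper subset of $W$. As $D[W]$ is strongly connected, it has an edge $x_0c$ such that $x_0u$ is an edge and $cu$ is not. Further, $u\notin\outn(v)$, because $W$ is terminal and $u\notin W$. Observation~\ref{obs:rule}, applied to $v,x_0,c,u$, shows that $c$ and $u$ are adjacent. So $uc$ is an edge.

Now let $j\ge 2$. Choose an inneighbor $x_{j-1}\in U$ of $u$ with $\ell(x_{j-1})=j-1$, and let $c$ and $x_0\ldots x_{j-1}$ be the vertex and the path obtained for it by induction. Since $\ell(u)=j$, neither $x_{j-2}u$ nor $cu$ is an edge. Observation~\ref{obs:rule}, applied to $x_{j-2},x_{j-1},c,u$, again shows that $uc$ is an edge.
\end{proof}

\begin{claim}\label{cl:homogeneous}
Every $u\in U$ satisfies $\outn(u)\setminus U=O$.
\end{claim}

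\begin{proof}[Proof of Claim~\ref{cl:homogeneous}]
The definition of $U$ gives $\outn(u)\setminus U\subseteq O$ and $U\cap O=\emptyset$. It remains to show that $uy$ is an edge for every $y\in O$. We use induction on $\ell(u)$. The case $\ell(u)=0$ is the definition of $O$.

Let $\ell(u)\ge 1$. We first find an edge $ab$ of $D[U]$ with $\ell(a),\ell(b)<\ell(u)$ such that $bu$ is an edge and $au$ is not. If $\ell(u)=1$, take an edge of $D[W]$ that enters the non-empty proper subset $\inn(u)\cap W$. If $\ell(u)\ge 2$, take the edge $x_{j-2}x_{j-1}$ from Claim~\ref{cl:path}.

By induction, $ay$ and $by$ are edges. Observation~\ref{obs:rule}, applied to $a,b,y,u$, shows that $y$ and $u$ are adjacent. By Claim~\ref{cl:path}, the vertex $u$ has an outneighbor $c\in W$, and $cy$ is an edge. Since $D$ is triangle-free, $yu$ is not an edge. So $uy$ is one.
\end{proof}

\begin{claim}\label{cl:proper}
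The vertex $v$ does not belong to $U$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:proper}]
Suppose that $v\in U$. As $v\notin W$, Claim~\ref{cl:path} gives vertices $c,x_0\in W$ and a path from $x_0$ to $v$ in $D[\inn(c)]$.

Choose a path $P$ from $c$ to $x_0$ in $D[W]$. It starts outside $\inn(c)$ and ends inside $\inn(c)$. Let $e$ be the last vertex of $P$ outside $\inn(c)$, and let $f$ be its successor on $P$. Since $ef$ and $fc$ are edges, we have $e\ne c$, and $ce$ is not an edge. Also, $ec$ is not an edge by the choice of $e$. Thus $c$ and $e$ are not adjacent.

Following $P$ from $f$ to $x_0$ and then the path from $x_0$ to $v$, we obtain a walk from $f$ to $v$ in $D[\inn(c)]$. Its first vertex $f$ is not an inneighbor of $e$. Its last vertex $v$ is an inneighbor of $e$, because $e\in W$. Hence the walk contains an edge $ab$ such that $be$ is an edge and $ae$ is not. Observation~\ref{obs:rule}, applied to $a,b,c,e$, now shows that $c$ and $e$ are adjacent, a contradiction.
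\end{proof}

The set $U$ is outhomogeneous by Claim~\ref{cl:homogeneous}. It is non-trivial because it contains $W$ and does not contain $v$.
\end{proof}

\subsection{The conjecture in the language of critical digraphs}

Our main technical result is the following theorem, whose proof occupies Section~\ref{sec:proof}.

\begin{theorem}\label{thm:sink}
Let $k\in\{3,4\}$. Every critical digraph has a vertex whose outneighborhood is non-empty and has no sink.
\end{theorem}

It yields a weighted form of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:weighted}
Let $k\in\{3,4\}$. Every $k$-free digraph with a heavy weighting contains both an induced out-pendant and an induced in-pendant.
\end{cor}

\begin{proof}
Pass to a critical induced subdigraph $D$. If $D$ had no induced out-pendant, then Theorem~\ref{thm:sink} and Lemma~\ref{lem:closure} would give a non-trivial outhomogeneous set, contrary to Lemma~\ref{lem:homogeneous}. So every critical digraph contains an induced out-pendant. By Lemma~\ref{lem:duality}~b), this applies to the reverse of $D$ too, and hence $D$ contains an induced in-pendant.
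\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weighting of $D$ that is identically one is heavy. If $D$ were $k$-free, it would contain both pendants as induced subdigraphs by Corollary~\ref{cor:weighted}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sink}}\label{sec:proof}

Throughout this section, $k\in\{3,4\}$ and $D$ is a critical digraph with vertex set $V$. Fix $w$ and $c_0>1/k$ as in Lemma~\ref{lem:duality}~a). Thus $w(V)=1$ and
\begin{equation}\label{eq:regular}
w(\outn(v))=c_0-\frac{w(v)}{k}\qquad\text{for every }v\in V\;.
\end{equation}
Since $w(v)\le 1$, every outneighborhood is non-empty. We suppose that each of them has a sink, and we will derive $c_0\le 1/k$.

\subsection{Notation}

For every $v\in V$, choose a sink $z(v)$ of $\outn(v)$. In other words,
\begin{equation}\label{eq:sink}
z(v)\in\outn(v)\qquad\text{and}\qquad\outn(z(v))\cap\outn(v)=\emptyset\;.
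\end{equation}
For $s\in V$, the \emph{fiber} of $s$ is the set $F_s=\{v\in V : z(v)=s\}$. The non-empty fibers partition $V$. Put
$$S=\sum_{v\in V}w(v)^2\qquad\text{and}\qquad T=\sum_{s\in V}w(F_s)^2\;,$$
and note that $T\ge S$.

An ordered pair $(v,y)$ is \emph{far} if $y\in\outn(z(v))$. The vertices of a far pair are distinct, as $D$ has no counter-parallel edges. They are also non-adjacent: $vy$ is not an edge by~\eqref{eq:sink}, and $yv$ would complete a triangle. If $k=4$, then $(v,y)$ and $(y,v)$ cannot both be far, since otherwise there would be a closed walk of length four.

An ordered pair $(v,y)$ of distinct non-adjacent vertices is \emph{spare} if
\begin{itemize}
\item $k=3$ and $(v,y)$ is not far, or
\item $k=4$ and neither $(v,y)$ nor $(y,v)$ is far.
\end{itemize}
Let $X_v$ be the set of all $y$ such that $(v,y)$ is spare, and put
$$X=\sum_{v\in V}w(v)\,w(X_v)\;.$$

\subsection{Outregularity}

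The first step expresses $c_0$ through the quantities just introduced.

\begin{lemma}\label{lem:count}
It holds that
$$1=kc_0+\frac{k-2}{k}\left(S-\sum_{s\in V}w(s)\,w(F_s)\right)+X\;.$$
\end{lemma}

\begin{proof}
Give each ordered pair $(v,y)\in V\times V$ the weight $w(v)w(y)$, so that the total weight is one. The pairs with $v=y$ have total weight $S$. By~\eqref{eq:regular}, the edges have total weight $c_0-S/k$, and so do their reversals. The far pairs have total weight
$$\sum_{v\in V}w(v)\,w(\outn(z(v)))=c_0-\frac1k\sum_{s\in V}w(s)\,w(F_s)\;.$$
If $k=3$, all remaining pairs are spare. If $k=4$, the remaining pairs are the reversals of the far pairs and the spare pairs. In both cases,
$$1=S+2\left(c_0-\frac Sk\right)+(k-2)\left(c_0-\frac1k\sum_{s\in V}w(s)\,w(F_s)\right)+X\;,$$
which is the stated identity.
\end{proof}

The second summand in Lemma~\ref{lem:count} can be negative when many vertices choose the same sink. We show next that a fiber with many vertices also produces many spare pairs.

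\subsection{Induction}

Let $v\in F_s$. Write $N_v$ for the set of vertices of $F_s\setminus\{v\}$ that are not adjacent to $v$, and put $O_v=F_s\cap\outn(v)$.

\begin{lemma}\label{lem:local}
Every vertex $v$ satisfies $w(X_v)\ge w(N_v)$ and $w(X_v)\ge\frac23\,w(O_v)$.
\end{lemma}

\begin{proof}
Let $s=z(v)$. If $y\in N_v$, then both $v$ and $y$ are inneighbors of $s=z(v)=z(y)$. So neither of them belongs to $\outn(s)$, and neither $(v,y)$ nor $(y,v)$ is far. Hence $N_v\subseteq X_v$, which gives the first inequality.

For the second inequality, we may assume that $O_v$ is non-empty. Since $v\notin O_v$, Observation~\ref{obs:induction} gives a vertex $u\in O_v$ with
\begin{equation}\label{eq:low}
w(\outn(u)\cap O_v)+\frac{w(u)}{k}\le\frac{w(O_v)}{k}\;.
\end{equation}

We claim that $\outn(u)\setminus\outn(v)\subseteq X_v$. Let $y\in\outn(u)\setminus\outn(v)$. As $vu$ and $uy$ are edges, we have $y\ne v$, and $yv$ is not an edge. So $v$ and $y$ are not adjacent. Since $z(u)=s=z(v)$, property~\eqref{eq:sink} of the vertex $u$ gives $y\notin\outn(z(v))$. Hence $(v,y)$ is not far. If $k=4$, then $(y,v)$ is not far either, because otherwise $v,u,y,z(y)$ would form a closed walk of length four. This proves the claim.

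Using the claim, then~\eqref{eq:regular} for $u$ and $v$, and finally~\eqref{eq:low}, we obtain
\begin{align*}
w(X_v)&\ge w(\outn(u)\setminus\outn(v))=w(\outn(v)\setminus\outn(u))+\frac{w(v)-w(u)}{k}\\
&\ge w(O_v)-w(\outn(u)\cap O_v)-\frac{w(u)}{k}\ge\left(1-\frac1k\right)w(O_v)\ge\frac23\,w(O_v)\;.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:spare}
It holds that $X\ge (T-S)/4$.
\end{cor}

\begin{proof}
Adding the two inequalities of Lemma~\ref{lem:local} with coefficients $1/4$ and $3/4$ gives
$$w(X_v)\ge\frac14\bigl(w(N_v)+2w(O_v)\bigr)\;.$$
Consider two distinct vertices $v$ and $y$ of the same fiber $F_s$. Whether they are adjacent or not, they contribute exactly $2w(v)w(y)$ to the sum on the left-hand side of
$$\sum_{v\in F_s}w(v)\bigl(w(N_v)+2w(O_v)\bigr)=w(F_s)^2-\sum_{v\in F_s}w(v)^2\;,$$
so this identity holds. It remains to sum over all $s\in V$.
\end{proof}

\subsection{Combining the ingredients}

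Since $w(s)w(F_s)\le\frac12\left(w(s)^2+w(F_s)^2\right)$ for every $s$, we have
$$S-\sum_{s\in V}w(s)\,w(F_s)\ge-\frac{T-S}{2}\;.$$
Lemma~\ref{lem:count} and Corollary~\ref{cor:spare} therefore give
$$1\ge kc_0+\left(\frac14-\frac{k-2}{2k}\right)(T-S)\;.$$
The coefficient of $T-S$ equals $1/12$ for $k=3$ and $0$ for $k=4$, and $T\ge S$. Hence $c_0\le 1/k$. This contradiction proves Theorem~\ref{thm:sink}.\qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Acyclic neighborhoods}

Lemma~\ref{lem:homogeneous} and Theorem~\ref{thm:sink} also settle the two cases of the conjecture for a second class, whose members may contain both pendants. Call a digraph \emph{locally acyclic} if all its outneighborhoods induce acyclic subdigraphs, or if all its inneighborhoods do.

\begin{cor}\label{cor:acyclic}
Let $k\in\{3,4\}$. If an $n$-vertex $k$-free digraph $D$ is obtained from locally acyclic digraphs by repeated substitution, then its minimum outdegree is at most $(n-1)/k$.
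\end{cor}

\begin{proof}
Otherwise $D$ has a critical induced subdigraph $D'$. By Lemma~\ref{lem:homogeneous}, the digraph $D'$ has no non-trivial homogeneous set. At each substitution, $D'$ therefore lies inside the substituted digraph or meets it in at most one vertex. So $D'$ is isomorphic to an induced subdigraph of one of the locally acyclic digraphs used to build $D$. Then, in $D'$ or in its reverse, every non-empty outneighborhood has a sink. This contradicts Theorem~\ref{thm:sink} and Lemma~\ref{lem:duality}~b).
\end{proof}

\subsection{Density of pendants}

A digraph that exceeds the conjectured bound by a fixed proportion must contain many pendants.

\begin{cor}\label{cor:density}
Let $k\in\{3,4\}$ and $\eta>0$, and let $m\ge 4$ be an integer with $m\exp(-2\eta^2(m-1))\le 1/2$. Every $n$-vertex $k$-free digraph with minimum outdegree at least $(1/k+\eta)n$ contains at least $n^4/(2m^4)$ induced copies of each pendant.
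\end{cor}

\begin{proof}
Choose vertices $v_1,\ldots,v_m$ independently and uniformly at random, and weight each vertex by the number of times it was chosen. For a fixed $i$, Hoeffding's inequality shows that the number of indices $j\ne i$ with $v_j\in\outn(v_i)$ is at most $(m-1)/k$ with probability at most $\exp(-2\eta^2(m-1))$. So, with probability at least $1/2$, this happens for no $i$. The weighting is then heavy on the subdigraph induced by the chosen vertices, and this subdigraph contains both pendants by Corollary~\ref{cor:weighted}.

If the digraph has $N$ induced copies of a given pendant, the expected number of four-element sets of indices that induce it is $\binom m4\cdot 24N/n^4\le m^4N/n^4$. This expectation is at least $1/2$.
\end{proof}

In the flag algebra notation of~\cite{HKN}, it follows that $\delta_\alpha(\Psi)\le 1/3$ whenever $\Psi(H_{14})=0$ or $\Psi(H_{19})=0$. These two digraphs carry the coefficients of largest absolute value in the final inequality of~\cite{HKN}. The two approaches thus complement each other: that inequality gains most when pendants are frequent, while our argument is exact when they are absent.

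\subsection{Removing the assumption}

We end with two questions that our method leaves open.

{\bf 1.} By Lemma~\ref{lem:homogeneous} and Theorem~\ref{thm:sink}, a critical triangle-free digraph would have a cycle inside an outneighborhood, but no set that we are able to contract. A proof of the whole triangle case along these lines needs a version of Corollary~\ref{cor:spare} in which single sinks are replaced by terminal strong components. The difficulty is that the components arising from different vertices may overlap. We do not know how to handle this even when the twisted circle is the only forbidden subdigraph.

{\bf 2.} Lemmas~\ref{lem:duality}, \ref{lem:homogeneous} and~\ref{lem:closure} hold for every $k\ge 3$, and only the counting in Section~\ref{sec:proof} requires $k\le 4$. Extending Theorem~\ref{thm:sink} to larger $k$ would therefore prove the corresponding cases of Conjecture~\ref{conj:CH} for digraphs that avoid one of the pendants.

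\end{document}
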